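\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lem}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\newcommand{\bU}{\mathbf U}
\newcommand{\bN}{\mathbf N}
\newcommand{\bT}{\mathbf T}
\newcommand{\bB}{\mathbf B}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}

\title[Superrigidity of solvable $S$-arithmetic groups]
{A short proof of archimedean superrigidity\\
for solvable $S$-arithmetic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Witte proved that a Zariski dense $S$-arithmetic subgroup of a connected
solvable algebraic group over a number field is a superrigid lattice in a
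natural locally compact group. We give a short proof of the full theorem,
without syndetic hulls. One identity, which writes a sum of logarithms of
unipotent matrices in terms of a group word, is used twice. It shows that the
Zariski closure of the graph of a representation is a central extension, and
that a fixed power of every character extends. The theorem follows directly
from these two facts.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field, $S$ a finite set of places containing the infinite
ones, and $\OO$ the ring of $S$-integers. Let $\bG\subset\SL_d$ be a connected
solvable algebraic $K$-group. Put
\[
\Lambda=\bG(\OO),\qquad
G_S=\prod_{v\in S}\bG(K_v),\qquad
G_\infty=\prod_{v\mid\infty}\bG(K_v),
\]
and write $g\mapsto g_\infty$ for the projection $G_S\to G_\infty$. Since
$\OO$ is discrete in $\prod_{v\in S}K_v$, the group $\Lambda$ is discrete in
$G_S$. By restriction of scalars, $G_\infty$ is a real algebraic group. Let
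$\Ad$ be its adjoint representation.

The \emph{almost-Zariski closure} of a subgroup $A$ of a real algebraic group
is $\ol A=A\cdot(A^{\mathrm{Zar}})^\circ$, where ${}^\circ$ denotes the
identity component in the Lie group topology. For $\Gamma\le\Lambda$ define
\begin{align*}
G^\Gamma&=\{g\in G_S:\ \Ad g_\infty\in\ol{\Ad\Gamma_\infty}\},\\
G_S^{(1)}&=\Bigl\{g\in G_S:\ \prod_{v\in S}\|\theta(g_v)\|_v=1
\text{ for all $K$-characters $\theta$ of $\bG$}\Bigr\}.
\end{align*}
The ambient group in Witte's theorem, which he denotes by
$\ol{\mathbb G_{\OO(S)}}$, is
\[
G=G^\Lambda\cap G_S^{(1)}.
\]

\begin{mainthm}[{Witte \cite[Main Theorem 1.10]{W2}}]\label{A}
Suppose $\Lambda$ is Zariski dense in $\bG$. Then $\Lambda$ is a lattice in
$G$, and it is superrigid. That is, for every homomorphism
$\alpha\colon\Lambda\to\GL_n(\R)$ there are a finite-index subgroup
$\Gamma\le\Lambda$, a finite-index open subgroup $G_1\le G$ containing
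$\Gamma$, a finite normal subgroup $F$ of $H=\ol{\alpha(\Gamma)}$, and a
continuous homomorphism $\sigma\colon G_1\to H/F$ with
$\sigma(\gamma)=\alpha(\gamma)F$ for all $\gamma\in\Gamma$.
\end{mainthm}

We deduce this from a slightly sharper statement.

\begin{mainthm}\label{B}
Suppose $\Lambda$ is Zariski dense in $\bG$, and let $\Gamma\le\Lambda$ have
finite index. Let $\alpha\colon\Gamma\to\GL_n(\R)$ be a homomorphism such that
$\alpha([\Gamma,\Gamma])$ is unipotent. Then there are a finite central
subgroup $F$ of $H=\ol{\alpha(\Gamma)}$ and a continuous homomorphism
$\sigma\colon G^\Gamma\to H/F$ with $\sigma(\gamma)=\alpha(\gamma)F$ for all
$\gamma\in\Gamma$.
\end{mainthm}

\subsection*{Previous work}
Following the rigidity theorems of Mal'cev for nilpotent groups and Saito for
split solvable groups, Witte \cite{W1} proved superrigidity for Zariski dense
lattices in solvable Lie groups. He gave shorter proofs in \cite[\S2]{W2} and
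\cite{W4}. These use syndetic hulls (connected subgroups that contain a given
discrete group cocompactly), and they do not treat finite places. Morris and
Studenmund \cite{MS} proved an analogue of Theorem~\ref{A} for nonarchimedean
targets, and quote \cite{W2} for archimedean ones.

The only earlier proof of Theorem~\ref{A} that I know is the original one
\cite[\S\S3, 5]{W2}. It has four main parts.
\begin{enumerate}
\item The group $[\Lambda,\Lambda]$ is shown to be cocompact in $[G,G]$. This
uses induction along a central series and the theorem on images of
$S$-arithmetic groups.
\item A second commutator lemma produces a lattice in the archimedean
commutator group, to which Mal'cev's extension theorem is applied.
\item A simply connected syndetic hull normalized by $\Lambda$ is
constructed. This uses conjugacy of maximal compact tori, homotopy exact
sequences, universal covers, and several results of \cite{W1}.
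\item The resulting homomorphism of Lie groups is combined with a compact open
subgroup at the finite places, and the error is shown to be finite.
\end{enumerate}

\subsection*{What is new}
The contribution of this paper is the proof. Part (1) is replaced by one
explicit formula, equation~\eqref{eq:power} below. Parts (2)--(4) are replaced
by the following argument. Let $E$ be the closure of the graph of $\alpha$,
multiplied by the center of $G_\infty$. Let $P$ and $C$ be the image and kernel
of the projection $E\to G_\infty$. Linear algebra gives $C\cap[E,E]=1$. Hence
$C$ is central, and $E$ is $P\times C^\circ$ modulo a finite group. So the only
thing left to extend is a homomorphism into the abelian group $C^\circ$.

There is no induction on $\bG$, no division into cases, and no separate
treatment of the finite places. The only outside inputs are the textbook facts
listed in Section~\ref{sec:facts}.

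The proof also gives a little more. In Theorem~\ref{B} the extension is defined
on the explicit group $G^\Gamma$, with no norm-one condition, and no closure is
assumed to be connected. (We do not reprove \cite[Theorem 3.6]{W2}, the
auxiliary statement about non-algebraic groups through which Witte's proof
passes.)

\subsection*{Sources of the ideas}
Lemma~\ref{word} is a form of Lazard's inversion of the
Baker--Campbell--Hausdorff formula \cite{L}; see also \cite[Chapter 6]{Se}.
Step~1 of Section~\ref{sec:main} is a form of Mal'cev rigidity. We prove both.
Taking the Zariski closure of a graph is a standard device. Witte multiplies
such a closure by the center in \cite[\S3]{W3}, in order to enlarge an
extension already obtained on a syndetic hull. A graph closure with central
kernel also occurs in the $p$-adic argument of \cite[\S2]{MS}.

\section{Textbook facts}\label{sec:facts}

\noindent\textbf{(F1)} \cite[\S\S3.1--3.2]{PR}.
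A real algebraic group has finitely many components, and an algebraic
homomorphism of real algebraic groups with Zariski dense image is an open map.

Call an open subgroup of a real algebraic group \emph{almost algebraic}. It
follows that such groups are closed and have finitely many components. Their
direct products, intersections, and images under algebraic homomorphisms $f$
are again almost algebraic, and $f(\ol A)=\ol{f(A)}$ for every subgroup $A$.

\smallskip\noindent\textbf{(F2)} \cite{B2}, \cite[\S2.1]{PR}.
The following hold in characteristic zero. A connected solvable algebraic group
is triangularizable over the algebraic closure (Lie--Kolchin). It is the
product of a torus and its unipotent radical, and the latter contains the
commutator subgroup. The kernel of the adjoint representation of a connected
algebraic group is its center. A group of unipotent matrices is conjugate to a
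unitriangular group. The maps $\exp$ and $\log$ are inverse polynomial
bijections between a unipotent algebraic group and its Lie algebra, under which
algebraic subgroups correspond to subalgebras.

\smallskip\noindent\textbf{(F3)} \cite[\S24]{HR}.
Let $L$ be a connected abelian Lie group, that is, a finite product of lines
and circles. Every continuous homomorphism to $L$ from a closed subgroup of a
locally compact abelian group extends to a continuous homomorphism on the whole
group.

\smallskip\noindent\textbf{(F4)} \cite[\S5]{B1}, \cite[Theorem 5.6]{PR}.
Let $\bG(\mathbb A)^{(1)}$ be the group of adelic points of $\bG$ on which
every $K$-character has idele norm $1$. For connected solvable $\bG$, the
quotient $\bG(\mathbb A)^{(1)}/\bG(K)$ is compact.

\smallskip
We use (F4) only for the classical assertion that $\Lambda$ is a lattice, for
which \cite{W2} quotes the same theorem. We also use that a continuous
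bijective homomorphism of second countable Lie groups is an isomorphism.

\section{An identity}

\begin{lem}\label{word}
Let $k,\ell\ge1$, and let $\Phi$ be the free group on $x_1,\dots,x_k$. There
are an integer $m\ge1$ and a word $w\in x_1^m\cdots x_k^m[\Phi,\Phi]$ such that
\[
w(u_1,\dots,u_k)=\exp\bigl(m(\log u_1+\dots+\log u_k)\bigr)
\]
whenever $u_1,\dots,u_k$ lie in a group of unipotent matrices of size at most
$\ell$ over a field of characteristic zero.
\end{lem}

\begin{proof}
Work in the free associative $\Q$-algebra on $X_1,\dots,X_k$, modulo the
monomials of degree at least $\ell$. Put $Y=e^{X_1+\dots+X_k}$ and
$W_2=e^{X_1}\cdots e^{X_k}$. These agree in degrees less than $2$.

Suppose $j\ge2$ and $W_j$ is a product of elements $e^{tX_i}$, $t\in\Q$, that
agrees with $Y$ in degrees less than $j$. By the Baker--Campbell--Hausdorff
formula, $\log(W_j^{-1}Y)$ is a rational Lie polynomial. So its part of degree
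$j$ is a sum of iterated brackets $t[X_{i_1},\dots,X_{i_j}]$ with $t\in\Q$. The
corresponding iterated group commutators satisfy
\[
(e^{tX_{i_1}},e^{X_{i_2}},\dots,e^{X_{i_j}})
=1+t[X_{i_1},\dots,X_{i_j}]+\text{terms of higher degree}.
\]
Multiplying $W_j$ on the right by these commutators gives an element $W_{j+1}$
that agrees with $Y$ in degrees less than $j+1$.

After finitely many steps, $Y$ is written as $e^{X_1}\cdots e^{X_k}$ times a
product of such commutators. Let $m$ be a common denominator of the numbers $t$
that occur. Now substitute $m\log u_i$ for $X_i$. This is allowed because these
matrices are simultaneously strictly triangular in some basis. Each $e^{tX_i}$
becomes the integer power $u_i^{mt}$, which gives the required word.
\end{proof}

\section{Extending characters}

From now on $\Lambda$ is Zariski dense in $\bG$, and $\Gamma\le\Lambda$ has
finite index. Since $\bG$ is connected, $\Gamma$ is also Zariski dense.

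\begin{lem}\label{char}
There is an integer $\nu\ge1$ such that, for every homomorphism $\psi$ from
$\Gamma$ to a connected abelian Lie group $L$, the power $\psi^\nu$ extends to
a continuous homomorphism $G_S\to L$.
\end{lem}

\begin{proof}
Write $\bG=\bT\bU$, with $\bT$ a torus and $\bU$ the unipotent radical. Let
$\fu\subset M_d(K)$ be the Lie algebra of $\bU$, and put
\[
\fn=\sum_{\gamma\in\Gamma}(\Ad\gamma-1)\fu .
\]
By Zariski density, $\bG$ preserves $\fn$ and acts trivially on $\fu/\fn$. Thus
$\fn$ is an ideal, it is the Lie algebra of a normal $K$-subgroup
$\bN\subset\bU$ of $\bG$, and $\bU/\bN$ is central in $\bB=\bG/\bN$. Since
$\bT$ is commutative, so is $\bB$.

We claim that there is $\nu\ge1$ with $u^\nu\in[\Gamma,\Gamma]$ for all
$u\in\Gamma\cap\bN$. As $\fn$ is finite-dimensional, there are
$\gamma_1,\dots,\gamma_k\in\Gamma$ and $K$-linear maps $s_i\colon\fn\to\fu$
with
\[
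X=\sum_{i=1}^k(\Ad\gamma_i-1)\,s_i(X)\qquad(X\in\fn).
\]
Choose an integer $b\ge1$ such that each $bs_i$ maps $\fn\cap M_d(\OO)$ into
$M_d(\OO)$, and let $a=b\,(d!)^2\,[\Lambda:\Gamma]!$. For $u\in\Gamma\cap\bN$
put
\[
u_i=\exp\bigl(a\,s_i(\log u)\bigr).
\]
Then $u_i\in\Gamma\cap\bU$. Indeed, $d!\log u\in M_d(\OO)$, the exponential
maps $\fu\cap d!\,M_d(\OO)$ into $\Lambda$, and raising to the power
$[\Lambda:\Gamma]!$ maps $\Lambda$ into $\Gamma$.

By construction,
$a\log u=\sum_i\bigl(\log(\gamma_iu_i\gamma_i^{-1})+\log(u_i^{-1})\bigr)$. So
Lemma~\ref{word}, with $2k$ letters and $\ell=d$, gives
\begin{equation}\label{eq:power}
u^{am}=w\bigl(\gamma_1u_1\gamma_1^{-1},\,u_1^{-1},\,\dots,\,
\gamma_ku_k\gamma_k^{-1},\,u_k^{-1}\bigr).
\end{equation}
In $\Gamma/[\Gamma,\Gamma]$ the right side is $\prod_iu_i^mu_i^{-m}=1$. Neither
$a$ nor $m$ depends on $u$, so the claim holds with $\nu=am$.

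Let $\pi\colon\bG\to\bB$ be the quotient map, with $\bB$ realized as a matrix
group over $K$. By the claim, $\psi^\nu$ factors through $\pi(\Gamma)$. The
entries of $\pi$ are polynomials over $K$, so a fixed positive integer
multiplies all entries of all elements of $\pi(\Gamma)$ into $\OO$. Hence
$\pi(\Gamma)$ is discrete, and so closed, in the locally compact abelian group
$B_S=\prod_{v\in S}\bB(K_v)$. Extend $\psi^\nu$ from $\pi(\Gamma)$ to $B_S$ by
(F3), and compose with $\pi\colon G_S\to B_S$.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{sec:main}

Let $p$ and $q$ be the projections of $G_\infty\times\GL_n(\R)$ onto its two
factors. Write $\hat\gamma=(\gamma_\infty,\alpha(\gamma))$, and let
$\hat\Gamma=\{\hat\gamma:\gamma\in\Gamma\}$. The group $Z=\ker\Ad$ is central
in $G_\infty$ by (F2). Put
\[
E=\ol{\hat\Gamma}\cdot(Z\times1),\qquad
P=p(E),\qquad
C=E\cap\ker p,\qquad
D=\ol{[\hat\Gamma,\hat\Gamma]}\subset E.
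\]
By (F1) these groups are almost algebraic; for $E$, note that it is the image
of $\ol{\hat\Gamma}\times Z$ under multiplication. Also by (F1),
\[
q(E)=H,\qquad
P=\ol{\Gamma_\infty}\,Z=\Ad^{-1}\bigl(\ol{\Ad\Gamma_\infty}\bigr).
\]
In particular, $g_\infty\in P$ for all $g\in G^\Gamma$.

The group $[\hat\Gamma,\hat\Gamma]$ is unipotent, by (F2) and the hypothesis on
$\alpha$. Its Zariski closure is therefore unipotent, hence connected, hence
equal to $D$. The commutator map is algebraic and sends
$\hat\Gamma\times\hat\Gamma$ into $D$. Since $Z$ is central, it follows that
$[E,E]\subset D$.

\medskip\noindent\textbf{Step 1: $C\cap D=1$.}
As $\log$ is polynomial on $D$, the set $\log D$ lies in the real span of the
vectors $(\log u,\log\alpha(u))$, $u\in[\Gamma,\Gamma]$. Here the first
coordinate lies in $\prod_{v\mid\infty}M_d(K_v)=M_d(K)\otimes_\Q\R$. So it
suffices to show that, for $u_1,\dots,u_k\in[\Gamma,\Gamma]$ and $t_i\in\R$,
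\[
\sum t_i\log u_i=0\quad\Longrightarrow\quad\sum t_i\log\alpha(u_i)=0 .
\]
The $\log u_i$ lie in the rational vector space $M_d(K)$, so the real relations
among them are spanned by the integer relations. We may thus assume that the
$t_i$ are integers. Replacing $u_i$ by $u_i^{t_i}$, we may assume that all
$t_i=1$. Apply Lemma~\ref{word} with $\ell=\max(d,n)$. Since $\sum\log u_i=0$,
we have $w(u_1,\dots,u_k)=1$. Hence $w(\alpha(u_1),\dots,\alpha(u_k))=1$, which
says that $\sum\log\alpha(u_i)=0$.

\medskip\noindent\textbf{Step 2: splitting $E$.}
The subgroup $C$ is normal in $E$, so $[C,E]\subset C\cap D=1$. Thus $C$ is
central. The group $CD$, being the image of $C\times D$, is closed by (F1). So
$C$ maps isomorphically onto a closed subgroup of the abelian Lie group $E/D$.

Let $j=[C:C^\circ]$. By (F3), applied in $E/D$, the homomorphism
$C\to C^\circ$, $c\mapsto c^j$, extends to a continuous homomorphism
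$r_0\colon E\to C^\circ$. Put $r=r_0^\nu$, with $\nu$ as in Lemma~\ref{char},
and consider
\[
(p,r)\colon E\longrightarrow P\times C^\circ .
\]
This map is onto, because $p(E)=P$ and $c\mapsto c^{j\nu}$ maps $C^\circ$ onto
itself. Its kernel is $F_0=\{c\in C:c^{j\nu}=1\}$. This is finite, because $C$
is an abelian Lie group with finitely many components. Hence
\[
E/F_0\cong P\times C^\circ
\]
as Lie groups, and $F=q(F_0)$ is a finite central subgroup of $H=q(E)$.

\medskip\noindent\textbf{Step 3: the extension.}
Apply Lemma~\ref{char} to $\psi(\gamma)=r_0(\hat\gamma)$. It gives a continuous
homomorphism $\chi\colon G_S\to C^\circ$ with $\chi(\gamma)=r(\hat\gamma)$ for
all $\gamma\in\Gamma$. Let $\sigma$ be the composite
\[
G^\Gamma\xrightarrow{\ g\,\mapsto\,(g_\infty,\,\chi(g))\ }
P\times C^\circ\cong E/F_0\xrightarrow{\ q\ }H/F .
\]
It is a continuous homomorphism. On $\Gamma$ it is given by
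\[
\gamma\longmapsto\bigl(p(\hat\gamma),r(\hat\gamma)\bigr)
\longmapsto\hat\gamma F_0\longmapsto\alpha(\gamma)F .
\]
This proves Theorem~\ref{B}. \qed

\section{Proof of Theorem \ref{A}}

\emph{Superrigidity.} The group $\alpha(\Lambda)$ is solvable. By Lie--Kolchin,
there is a finite-index subgroup $\Gamma\le\Lambda$ such that $\alpha(\Gamma)$
is triangularizable over $\mathbb C$. Then $\alpha([\Gamma,\Gamma])$ is
unipotent, so Theorem~\ref{B} applies. The almost algebraic groups
$\ol{\Ad\Gamma_\infty}\subset\ol{\Ad\Lambda_\infty}$ have the same identity
component, so the first is open and of finite index in the second. Hence
$G_1=G\cap G^\Gamma$ is open and of finite index in $G$, and it contains
$\Gamma$. Restrict $\sigma$ to $G_1$.

\emph{The lattice property.} For $v\notin S$ let $\OO_v$ be the ring of
integers of $K_v$. Characters have absolute value $1$ on the compact groups
$\bG(\OO_v)$. Therefore
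\[
\Omega=G_S^{(1)}\times\prod_{v\notin S}\bG(\OO_v)
\]
is an open subgroup of $\bG(\mathbb A)^{(1)}$, and $\Omega\cap\bG(K)=\Lambda$.
The orbits of $\Omega$ in the compact quotient of (F4) are open, hence closed.
So $\Omega/\Lambda$ is compact, and so is its image $G_S^{(1)}/\Lambda$. Since
$G$ is a closed subgroup of $G_S^{(1)}$ containing the discrete group
$\Lambda$, it follows that $\Lambda$ is a cocompact lattice in $G$. \qed

\begin{thebibliography}{W4}

\bibitem[B1]{B1} A.~Borel, Some finiteness properties of adele groups over
number fields, \emph{Publ. Math. IH\'ES} \textbf{16} (1963), 5--30.

\bibitem[B2]{B2} A.~Borel, \emph{Linear Algebraic Groups}, 2nd ed., Springer,
1991.

\bibitem[HR]{HR} E.~Hewitt and K.~A.~Ross, \emph{Abstract Harmonic Analysis I},
Springer, 1963.

\bibitem[L]{L} M.~Lazard, Sur les groupes nilpotents et les anneaux de Lie,
\emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{71} (1954), 101--190.

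\bibitem[MS]{MS} D.~W.~Morris and D.~Studenmund, Nonarchimedean superrigidity
of solvable $S$-arithmetic groups, arXiv:1401.5142 (2014).

\bibitem[PR]{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic Groups and
Number Theory}, Academic Press, 1994.

\bibitem[Se]{Se} D.~Segal, \emph{Polycyclic Groups}, Cambridge University
Press, 1983.

\bibitem[W1]{W1} D.~Witte, Superrigidity of lattices in solvable Lie groups,
\emph{Invent. Math.} \textbf{122} (1995), 147--193.

\bibitem[W2]{W2} D.~Witte, Archimedean superrigidity of solvable
$S$-arithmetic groups, \emph{J. Algebra} \textbf{187} (1997), 268--288;
arXiv:math/9611219.

\bibitem[W3]{W3} D.~Witte, Superrigid subgroups of solvable Lie groups,
\emph{Proc. Amer. Math. Soc.} \textbf{125} (1997), 3433--3438;
arXiv:math/9607221.

\bibitem[W4]{W4} D.~Witte, Superrigid subgroups and syndetic hulls in solvable
Lie groups, in \emph{Rigidity in Dynamics and Geometry} (M.~Burger and
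A.~Iozzi, eds.), Springer, 2002, 441--457; arXiv:math/0102034.

\end{thebibliography}

\end{document}
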